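\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The flat unitary summand of the Hodge bundle\\ and the degree of the fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon S\to B$ be a non-isotrivial fibred surface of genus $g$, and let $u_f$ be the rank of the flat unitary summand of $f_*\omega_f$. We prove that $u_f\le (g+3d)/2$ if the general fibre is a smooth curve of degree $d$ in any projective space, or the normalization of a nodal plane curve of degree $d$. The coefficient of $g$ and the linear dependence on $d$ are optimal. If the general fibre has a simply branched pencil of degree $d$, we prove that $u_f\le 9g/16+3d/2+2g/d$. For fibres of large genus compared with $d$, these results strengthen the bounds of Gonz\'alez-Alonso, Stoppino and Torelli.
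\end{abstract}

\section{Motivation and main results}

Let $f\colon S\to B$ be a non-isotrivial fibration of genus $g\ge2$ from a smooth projective surface onto a smooth projective curve. By the second Fujita decomposition, $f_*\omega_f$ is the direct sum of an ample bundle and a flat unitary bundle $\caU$. The \emph{unitary rank} $u_f=\rk\caU$ is at least the relative irregularity $q_f$. We write $c_f$ for the Clifford index of the general fibre. The following is known about the size of $u_f$.

\begin{enumerate}
\item[(K1)] Xiao's argument \cite{Xiao} gives $u_f\le (5g+1)/6$; see \cite[Lemma 3.3.1]{CLZ}.
\item[(K2)] The bound $u_f\le (g+1)/2$ holds for hyperelliptic fibrations, by \cite{Cai} and \cite{LZ}, and for families supported on a rigid divisor \cite{GST,GT1}.
\item[(K3)] (Gonz\'alez-Alonso--Stoppino--Torelli \cite{GST}) One has $u_f\le g-c_f$. If the general fibre is a smooth plane curve of degree $d\ge5$, then $u_f\le g-c_f-1=g-d+3$. The corresponding bounds for $q_f$ are due to \cite{BGN} and \cite{FNP}.
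\item[(K4)] (Catanese--Dettweiler \cite{CD}, Lu \cite{Lu}) The bound $g/2+1$, which the modified Xiao conjecture predicts for $q_f$, can fail for $u_f$.
\end{enumerate}

Suppose that the fibres have a projective model, or a pencil, whose degree $d$ is small compared with $g$. Then $c_f\le d-2$, so (K3) gains only about $d$ over the trivial bound $g$, and is weaker than (K1). Our main theorem concerns this range.

\begin{thm}\label{thm:main}
Let $f\colon S\to B$ be a non-isotrivial fibration of genus $g\ge 2$.
\begin{enumerate}
\item[(i)] Suppose that the general fibre has a morphism to a projective space which is unramified and birational onto a curve of degree $d$. Then
\begin{equation}\label{eq:main}
u_f\le\frac{g+3d}{2}.
\end{equation}
\item[(ii)] Suppose that the general fibre has a morphism of degree $d$ to $\mP^1$ with doubly transitive monodromy group, for instance a simply branched one. Then
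\begin{equation}\label{eq:pencil}
u_f\le\frac{9g}{16}+\frac{3d}{2}+\frac{2g}{d}.
\end{equation}
\end{enumerate}
\end{thm}

Part (i) applies to all smooth projective curves of degree $d$ and to nodal plane curves of degree $d$. Taking $d=(2g-2)/k$, we obtain the following.

\begin{cor}
If the general fibre is a smooth curve $C\subset\mP^r$ with $\omega_C\cong\caO_C(k)$, then
\[
u_f\le \frac g2+\frac{3(g-1)}{k}.
\]
This covers complete intersections of type $(d_1,\dots,d_{r-1})$, with $k=\sum d_i-r-1$.
\end{cor}

For smooth plane curves this improves (K3) as soon as $d\ge12$, and asymptotically halves it. Part (ii) can be stated in terms of the Clifford index, because the gonality is $c_f+2$ or $c_f+3$ \cite{CM}. If a pencil of minimal degree has doubly transitive monodromy, then
\[
u_f\le\frac{9g}{16}+\frac{3(c_f+3)}{2}+\frac{2g}{c_f+2}.
\]

\begin{rmk}
Section \ref{sec:examples} gives families of smooth curves in every $\mP^r$, $r\geq 2$, with $g/d$ arbitrarily large and $u_f\ge g/2+(1/4-o(1))d$. Hence \eqref{eq:main} is optimal except for the coefficient of $d$, whose best value lies between $1/4$ and $3/2$. We do not determine this value. One may hope that $u_f\le g/2+O(g/(c_f+1))$ for all non-isotrivial fibrations, and we do not prove this. In particular, we do not expect the coefficient $9/16$ to be optimal, and we do not improve (K3) when $c_f$ is close to its maximum.
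\end{rmk}

The proof studies the rank two bundle $E=\Omega^1_S|_C$ on a general fibre $C$. We first bound the number of sections of a vector bundle on $C$ by a quadratic function of its Harder--Narasimhan slopes, by working on the Galois closure of a pencil. This settles the case where $E$ is semistable. For smooth plane curves, bounds of this shape were obtained by Feyzbakhsh and Li \cite{FL} with Bridgeland stability.

If $E$ is unstable, it defines a supporting divisor $D$ in the sense of \cite{GA,BGN,GST}. The Kodaira--Spencer class alone can then have a very large kernel. We therefore use all the iterates of the Gauss--Manin connection, whose role in detecting $\caU$ was brought out in \cite{GT2}. Near $D$ they are explicit differential operators with poles. Their leading terms show that few forms $w$ can have both $w$ and $\phi w$ in $\caU$, for suitable rational functions $\phi$. This is the source of the factor $1/2$.

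\medskip
\textbf{Assumptions and notation.} We work over $\mC$. For a divisor $D$ on a curve we put $r(D)=h^0(D)-1$, and $D_\red$ is its support. If $V$ is a space of sections of a line bundle, $V(-D)$ is the subspace of those vanishing on $D$. We write $x_+=\max(x,0)$.

\section{Some results on the fibres and on flat sections}

\subsection{Vector bundles on a doubly transitive cover}

In this subsection $C$ is a smooth projective curve of genus $g\ge2$, and $\pi\colon C\to\mP^1$ has degree $d$ and doubly transitive monodromy. Put
\begin{equation}\label{eq:eps}
\eps=\frac{2g-2+2d}{d(d-1)},\qquad b=\eps d^2=2g+2d+\frac{2g}{d-1}.
\end{equation}

\begin{pro}\label{pro:sections}
Let $F$ be a vector bundle on $C$ with Harder--Narasimhan slopes $\mu_1\ge\dots\ge\mu_s$, repeated according to rank. Then
\begin{equation}\label{eq:sections}
h^0(F)\le\sum_{i=1}^s\sum_{k=0}^{d-1}\Big(\frac{\mu_i}{d}+1-k\eps\Big)_+
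\le\frac1{2\eps}\sum_{i=1}^s\Big(\frac{\mu_i}{d}+1+\frac\eps2\Big)^2 .
\end{equation}
\end{pro}

\begin{proof}
Let $\rho\colon\widetilde C\to\mP^1$ be the Galois closure of $\pi$, of degree $N$. Let $p_1,\dots,p_d\colon\widetilde C\to C$ be the morphisms over $\mP^1$; each has degree $N/d$. For $j\ne k$, let $Z_{jk}$ be the pull-back of the diagonal by $(p_j,p_k)$. Writing $\pi$ locally as $z\mapsto z^a$, we see that $\sum_{j\ne k}Z_{jk}$, for fixed $k$, is the pull-back by $p_k$ of the ramification divisor of $\pi$. By double transitivity all the $Z_{jk}$ have the same degree, which is therefore $N\eps$.

Let $\caN\subseteq\pi_*F$ be the sum of the line bundle summands of non-negative degree, so that $h^0(F)=\deg\caN+\rk\caN$. There are evaluation maps $\rho^*\caN\to p_k^*F$. Let $\caN_k$ be the common kernel of the first $k$ of them. Thus $\caN_0=\rho^*\caN$ and $\caN_d=0$. We claim that
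\begin{equation}\label{eq:graded}
\caN_{k-1}/\caN_k\subseteq p_k^*F\Big(-\sum_{j<k}Z_{jk}\Big).
\end{equation}
Fix $q\in\widetilde C$, and choose a coordinate $z$ as above and a trivialization of $F$ at $p_k(q)$. The component at $p_k(q)$ of a germ of $\rho^*\pi_*F$ is a vector of polynomials in $z$ with coefficients in $\caO_{\widetilde C,q}$. For a germ of $\caN_{k-1}$, these polynomials have the distinct roots $z\circ p_j$, where $j<k$ and $p_j(q)=p_k(q)$. Hence they are divisible by $\prod_j(z-z\circ p_j)$. Substituting $z=z\circ p_k$ proves the claim.

In characteristic zero, finite pull-backs preserve Harder--Narasimhan filtrations. So if the sheaf on the left of \eqref{eq:graded} has rank $s_k$, its degree is at most
\[
N\sum_{i\le s_k}\Big(\frac{\mu_i}{d}-(k-1)\eps\Big).
\]
Summing over $k$ gives the first inequality. The second follows from
\[
\sum_{k=0}^{n-1}(x-k\eps)=n\Big(x+\frac\eps2\Big)-\frac{n^2\eps}{2}\le\frac1{2\eps}\Big(x+\frac\eps2\Big)^2.\qedhere
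\]
\end{proof}

Since $(g-1)/d+1+\eps/2=\eps d/2$, we obtain:

\begin{cor}\label{cor:ranktwo}
If $E$ has rank two and Harder--Narasimhan slopes $g-1\pm\nu$, then $h^0(E)\le b/4+\nu^2/b$.
\end{cor}

For line bundles we also need an estimate that is accurate in small degree.

\begin{df}
A number $\sigma\geq 0$ is a \emph{rate up to degree $\ell$} if $h^0(M)\le1+\sigma\deg M$ for every line bundle $M$ on $C$ with $0\le\deg M\le\ell$.
\end{df}

\begin{cor}\label{cor:rate}
The number $\frac{\ell+4d}{2b}+\frac1d$ is a rate up to degree $\ell$. If $\eps\le1$, so is $\frac{\ell+4d}{2b}$.
\end{cor}

\begin{proof}
Let $\deg M=ed$, with $e$ rational and $h^0(M)>0$. Apply the previous proof to $F=M$, and put $n=\rk\caN$. Exactly $n$ of the quotients \eqref{eq:graded} are non-zero, so
\[
0\le\deg\caN\le ne-\frac{n(n-1)\eps}{2}\le e+\frac{e^2}{2\eps}.
\]
In particular $n-1\le2e/\eps$. Therefore $h^0(M)-1\le e+(e^2+4e)/(2\eps)$, which gives the first assertion.

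Now let $\eps\le1$. If $e<1$, then $\pi_*M$ has no summand of positive degree, so $h^0(M)-1=n-1\le 2e/\eps$. If $e\ge1$, then \eqref{eq:sections} gives
\[
2\eps\,(h^0(M)-1)\le(e+1)^2+\eps(e-1)+\eps^2/4\le e^2+4e.\qedhere
\]
\end{proof}

The next lemma is needed only for \eqref{eq:pencil}. Its proof is the usual slicing argument for sumsets in the plane.

\begin{lem}\label{lem:kneser}
If $D$ is effective and $\deg D<g-1$, then
\[
2\big(h^0(D)+h^0(K_C-D)\big)\le g+d+\max\Big\{\frac{4g}{d},\ \frac{2g}{d}+h^0(K_C-2D)\Big\}.
\]
\end{lem}

\begin{proof}
For a divisor $M$, let $n_i(M)$ be the number of summands of $\pi_*\caO_C(M)$ of degree at least $i$. This is the dimension over $\mC(\mP^1)$ of the span of $H^0(\caO_C(M)\otimes\pi^*\caO(-i))$, and $h^0(M)=\sum_{i\ge0}n_i(M)$. By duality, $n_0(D)+n_0(K_C-D)\le d$. Choose $M\in\{D,K_C-D\}$ with $n_0(M)\le d/2$, and write $n_i=n_i(M)$. Let $h$ be the last index with $n_h>0$; then $0\le h\le(\deg M)/d$.

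The extension $\mC(C)/\mC(\mP^1)$ has no proper intermediate field. In this situation, the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX} says that non-zero subspaces $V,V'$ satisfy $\dim VV'\ge\min(d,\dim V+\dim V'-1)$. Hence $n_{i+j}(2M)\ge n_i+n_j-1$ for $0\le i,j\le h$. Using the pairs $(i,i)$ and $(i,i+1)$, we get
\[
h^0(2M)\ge4h^0(M)-n_0-n_h-(2h+1)\ge 4h^0(M)-d-2h-1.
\]
By Riemann--Roch this becomes
\[
2\big(h^0(M)+h^0(K_C-M)\big)\le g+d+2h+h^0(K_C-2M).
\]
If $M=D$, then $h\le g/d$. If $M=K_C-D$, then $h\le2g/d$ and $K_C-2M$ has negative degree.
\end{proof}

\subsection{The Gauss--Manin connection along a supporting divisor}\label{sec:GM}

We return to the fibration $f$. Let $\Delta\subset B$ be a disc of regular values with coordinate $t$, which we shrink or move whenever necessary. Put $X=f^{-1}(\Delta)$, let $C$ be a general fibre, and let $E=\Omega^1_X|_C$. Since $f$ is not isotrivial, the sequence
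\[
0\longrightarrow\caO_C\,dt\longrightarrow E\longrightarrow\omega_C\longrightarrow0
\]
does not split. The bundle $\caU|_\Delta$ is spanned by sections that are flat for the Gauss--Manin connection, and its sections lift to holomorphic $1$-forms on $X$ (see \cite{PT} and \cite[Section 2]{GST}). In particular
\begin{equation}\label{eq:firstorder}
u_f\le h^0(E)-1.
\end{equation}

For the rest of this section we assume that $E$ is unstable. Its maximal destabilizing subbundle $A$ maps isomorphically onto $\omega_C(-D)$, where $D$ is effective of degree
\[
0<m<g-1.
\]
The bundles $A$ form a line subbundle $\caA\subset\Omega^1_X$. We may assume that the points of $D$ trace disjoint sections of $X\to\Delta$.

All divisors and functions on $C$ below vary with $t$. Spaces of sections are taken over the field $\mK$ of meromorphic functions on $\Delta$, so their dimensions are those on a general fibre. Let $U\subseteq H^0(\omega_C)$ be the space of meromorphic sections of $\caU|_\Delta$, and put $W=U(-D)$.

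The quotient $E/A$ is $\caO_C(D)$, and $dt$ maps to its canonical section. Thus
\[
\omega_C|_D\cong E/(A+\caO_C\,dt)\cong\caO_C(D)/\caO_C .
\]
Since the elements of $U$ lift to $E$, this $\caO_C$-linear identification has the following property:
\begin{equation}\label{eq:polar}
\text{for $w\in U$, the restriction $w|_D$ is the polar part of an element of $H^0(D)$.}
\end{equation}
In particular
\begin{equation}\label{eq:uW}
u_f\le\dim W+r(D).
\end{equation}

A meromorphic relative $1$-form $w$ lifts to a unique meromorphic section $\widetilde w$ of $\caA$. Define the relative form $Tw$ by $d\widetilde w=dt\wedge Tw$. Then $T(aw)=a'w+aTw$ for $a\in\mK$. If $w\in H^0(\omega_C(-D))$, then $\widetilde w$ is holomorphic near a general fibre, so $Tw$ is the Gauss--Manin derivative of $w$. Hence
\begin{equation}\label{eq:TW}
TW\subseteq U.
\end{equation}

The case of a rigid divisor is treated in \cite{GST}, and we recall the argument.

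\begin{lem}\label{lem:rigid}
If $r(D)=0$, then $u_f\le(g+1)/2$.
\end{lem}

\begin{proof}
We may assume $u_f\ge2$. Since $U=W$, a flat basis of $U$ lifts to closed holomorphic sections of $\caA$. These forms are independent on the fibres, and their pairwise wedge products vanish. The tubular Castelnuovo--de Franchis theorem of \cite{GST} says that, after shrinking $\Delta$, such forms are pulled back from a projective curve $C'$ by a morphism $X\to C'$. The induced map $C\to C'$ has degree at least $2$, since $f$ is not isotrivial. So $g-1\ge2(u_f-1)$.
\end{proof}

Let $p$ be a point of multiplicity $\mu$ in $D$, and choose coordinates $(x,t)$ in which it traces the section $x=0$. The subbundle $\caA$ is locally generated by $x^\mu dx-c\,dt$, where $c$ is a unit. Therefore
\[
T(a\,dx)=\big(\partial_ta+\partial_x(c\,x^{-\mu}a)\big)\,dx .
\]
Put $c_0=c(0,t)$. If $w=(a_nx^n+\cdots)\,dx$, it follows that
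\begin{equation}\label{eq:leading}
T^jw=\big(c_0^{\,j}P_j(n)\,a_n\,x^{n-j(\mu+1)}+\cdots\big)\,dx,
\qquad P_j(n)=\prod_{i=1}^j\big(n+1-i(\mu+1)\big).
\end{equation}
The polynomial $P_j$ vanishes at $n=j(\mu+1)-1$, and is strictly increasing from there on.

\begin{lem}\label{lem:steps}
Let $G$ be obtained from $D$ by deleting some of its points entirely, possibly none, and suppose that $r(G)=r(D)$. For $j\ge1$ put $G_j=jG+(j-1)G_\red$.
\begin{enumerate}
\item[(a)] If $w\in U(-G_j)$, then $T^iw\in W$ for $0\le i<j$, and $T^jw\in U$. The map $w\mapsto T^jw|_D$ is $\mK$-linear on $U(-G_j)$.
\item[(b)] If $0\le G'\le G$, then $\dim U(-G_{j+1}+G')/U(-G_{j+1})\le r(G')$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:polar}, every element of $U$ vanishes on $D-G$. Hence $U(-G)=W$. By \eqref{eq:TW} and \eqref{eq:leading}, $T$ maps $U(-G_{i+1})$ into $U(-G_i)$ for $i\ge1$. Together with the Leibniz rule, this proves (a).

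For (b), let $w\in U(-G_{j+1}+G')$. At a point of multiplicity $\mu$ in $G$, the order $n$ of $w$ is at least $j(\mu+1)$. So $P_j(n)>0$, and $T^jw$ has order exactly $n-j(\mu+1)$. Thus $T^jw$ vanishes on $D-G'$, and it vanishes on $D$ if and only if $w$ vanishes on $G_{j+1}$. By \eqref{eq:polar}, the quotient embeds in the space of polar parts of $H^0(G')$, which has dimension $r(G')$.
\end{proof}

\subsection{Multiplication by a rational function}

For a rational function $\phi$ on $C$, put
\[
Y_\phi=\{w\in W:\phi w\in W\},
\qquad\text{so that}\qquad
2\dim W=\dim(W+\phi W)+\dim Y_\phi .
\]
Lemma \ref{lem:steps}(b) controls all vanishing orders of elements of $W$ except those of the form $j(\mu+1)-1$. On $Y_\phi$ these orders can be controlled too. We use the following count.

\begin{lem}\label{lem:count}
Let $\sigma$ be a rate up to degree $\ell$, let $\deg M\ge0$, and let $Y\subseteq H^0(M)$. Suppose that there are divisors $0=Z_0<Z_1<Z_2<\cdots$ with
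\[
\dim Y(-Z_i)/Y(-Z_{i+1})\le\sigma\min\{\ell,\deg(Z_{i+1}-Z_i)\}\quad\text{for all }i.
\]
Then $\dim Y\le1+\sigma\deg M$.
\end{lem}

\begin{proof}
Let $i$ be the last index for which $n=\deg M(-Z_i)\ge0$. Then $Y(-Z_{i+1})=0$ and $\dim Y/Y(-Z_i)\le\sigma\deg Z_i$. If $n\le\ell$, then $\dim Y(-Z_i)\le1+\sigma n$ by the definition of a rate. Otherwise $\dim Y(-Z_i)\le\sigma\ell\le\sigma n$.
\end{proof}

\begin{pro}\label{pro:poles}
Suppose that $r(D)\ge1$. Let $D_0$ be $D$ minus the base divisor of $|D|$, let $m_0=\deg D_0$, and let $\phi\in H^0(D)$ have polar divisor $D_0$. If $\sigma$ is a rate up to degree $m_0$, then
\[
\dim Y_\phi\le1+\sigma(2g-2-m-m_0).
\]
\end{pro}

\begin{proof}
We have $Y_\phi\subseteq H^0(\omega_C(-D-D_0))$. Let $G$ be the part of $D$ supported on the points of $D_0$. Filter $Y_\phi$ by vanishing on
\[
G_1+D_0<G_2<G_2+D_0<G_3<\cdots .
\]
The step from $G_j+D_0$ to $G_{j+1}$ is the divisor $G'=G+G_\red-D_0\le G$. By Lemma \ref{lem:steps}(b), its quotient has dimension at most $r(G')$. For the step from $G_{j+1}$ to $G_{j+1}+D_0$, multiplication by $\phi$ embeds the quotient in $U(-G_{j+1}+D_0)/U(-G_{j+1})$. So it has dimension at most $r(D_0)$.

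Every effective $D'\le D$ satisfies $r(D')\le r(D_0)\le\sigma m_0$, and hence $r(D')\le\sigma\min\{m_0,\deg D'\}$. Lemma \ref{lem:count} applies.
\end{proof}

\begin{pro}\label{pro:etale}
Let $\phi$ be regular and unramified at the points of $D$, with polar divisor $\Gamma$ of degree $d\le g$. Let $\sigma$ be a rate up to degree $m$ such that $h^0(D+\Gamma)-h^0(\Gamma)\le\sigma m$. Then
\[
\dim Y_\phi\le1+\sigma(2g-2-m-d).
\]
\end{pro}

\begin{proof}
We have $Y_\phi\subseteq H^0(\omega_C(-D-\Gamma))$. Take $G=D$, and filter $Y_\phi$ by vanishing on
\[
G_1<G_1+D<G_2<G_2+D<\cdots .
\]
The step from $G_j+D$ to $G_{j+1}$ is $D_\red$. By Lemma \ref{lem:steps}(b), its quotient has dimension at most $r(D_\red)\le\sigma\deg D_\red$.

For the other steps, consider the map
\[
\Theta\colon Y_\phi(-G_j)\longrightarrow H^0(\omega_C|_D),\qquad
\Theta(w)=\big(T^j(\phi w)-\phi\,T^jw\big)\big|_D .
\]
It is $\mK$-linear by Lemma \ref{lem:steps}(a). By \eqref{eq:polar}, its image consists of polar parts along $D$ of elements of $H^0(D)+\phi H^0(D)\subseteq H^0(D+\Gamma)$. So its rank is at most $\sigma m$.

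We compute the kernel. At a point of multiplicity $\mu$ in $D$, choose the coordinate $x$ so that $\phi=\phi_0(t)+x$. The form $T^j(\phi_0w)-\phi_0T^jw$ is a $\mK$-linear combination of the $T^iw$ with $i<j$, so it vanishes on $D$. Let $n\ge j(\mu+1)-1$ be the order of $w$. Since $P_j(n+1)>P_j(n)$, formula \eqref{eq:leading} shows that $T^j(xw)-xT^jw$ has order exactly $n+1-j(\mu+1)$. Therefore $\ker\Theta=Y_\phi(-G_j-D)$, and Lemma \ref{lem:count} applies.
\end{proof}

\section{Bounding $u_f$: proof of Theorem \ref{thm:main}}

We keep the notation of Section \ref{sec:GM}. When $E$ is unstable, its slopes are $g-1\pm\nu$ with $\nu=g-1-m$.

\subsection{Proof of inequality \eqref{eq:main}}

We may assume $g>3d$, since $u_f\le g$. After moving $\Delta$, the given morphisms of the fibres to projective space can be chosen holomorphically in $t$. A general pencil of hyperplanes defines a map $C\to\mP^1$ of degree $d$ with full symmetric monodromy \cite[Chapter III, \S1]{ACGH}. A birational plane projection shows that $g\le(d-1)(d-2)/2$. So \eqref{eq:eps} gives
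\[
\eps\le1,\qquad 8d<2g+2d\le b\le2g+3d .
\]
We distinguish three cases.

\medskip
\emph{Case 1: $E$ is semistable, or $m>g-2d$.} Then $\nu<2d$. By \eqref{eq:firstorder} and Corollary \ref{cor:ranktwo},
\[
2u_f\le\frac b2+\frac{8d^2}{b}\le g+\frac{3d}{2}+d<g+3d .
\]

\emph{Case 2: $m\le2d$.} By Lemma \ref{lem:rigid} we may assume $r(D)\ge1$. Apply Proposition \ref{pro:poles} with $\sigma=3d/b$, which is a rate up to degree $2d$ by Corollary \ref{cor:rate}. We have $W+\phi W\subseteq H^0(\omega_C)$ and $r(D)\le\sigma m_0$. So \eqref{eq:uW} gives
\[
2u_f\le2\sigma m_0+g+1+\sigma(2g-2-2m_0)<g+1+3d .
\]
Since $2u_f$ is an integer, $2u_f\le g+3d$.

\medskip
\emph{Case 3: $2d<m\le g-2d$.} Let $\phi$ be the ratio of two general linear forms, with polar divisor $\Gamma$. Since the morphism to projective space is unramified, $\phi$ is regular and unramified at the points of $D$. Also $h^0(\Gamma)\ge3$. With $e=m/d>2$, Proposition \ref{pro:sections} gives
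\begin{align*}
2\eps\,\big(h^0(D+\Gamma)-3\big)&\le(e+2)^2+\eps(e-4+\eps/4)\le (e+2)^2+e-2\le e^2+6e,\\
2\eps\,h^0(D-\Gamma)&\le(e+\eps/2)^2\le e^2+2e .
\end{align*}
Together with Corollary \ref{cor:rate}, this yields
\begin{gather*}
h^0(D+\Gamma)-h^0(\Gamma)\le\frac{m(m+6d)}{2b},\\
h^0(D-\Gamma)\le\frac{m(m+2d)}{2b},\qquad r(D)\le\frac{m(m+4d)}{2b}.
\end{gather*}
Hence Proposition \ref{pro:etale} applies with $\sigma=(m+6d)/(2b)$. The space $W+\phi W$ lies in $H^0(\omega_C(\Gamma-D))$, which has dimension $g-1-m+d+h^0(D-\Gamma)$. Using \eqref{eq:uW} and $2g-2-m-d\le b-m-3d$, we find
\begin{align*}
2u_f-g&\le d-m+\frac{3m^2+10dm}{2b}+\frac{(m+6d)(b-m-3d)}{2b}\\
&=3d-\frac{(m-2d)(b-2m-5d)+8d^2}{2b}.
\end{align*}
Here $m-2d>0$ and $b-2m-5d\ge d$. So $2u_f\le g+3d$. \qed

\subsection{Proof of inequality \eqref{eq:pencil}}

If $E$ is semistable, then \eqref{eq:firstorder} and Corollary \ref{cor:ranktwo} give the stronger bound
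\begin{equation}\label{eq:semistable}
u_f\le\frac g2+\frac d2+\frac{g}{2(d-1)}-1 .
\end{equation}
So assume that $E$ is unstable. By Lemma \ref{lem:rigid} we may also assume $r(D)\ge1$. Apply Proposition \ref{pro:poles} with $\sigma=\frac{m_0+4d}{2b}+\frac1d$. Since $b\ge2g$ and $m\ge m_0$,
\begin{equation}\label{eq:Y}
\dim Y_\phi\le1+2\sigma(g-m_0)\le1+\frac{m_0(g-m_0)}{2g}+2d+\frac{2g}{d}
\le1+\frac g8+2d+\frac{2g}{d}.
\end{equation}

Let $\eta$ be the codimension of $W$ in $H^0(\omega_C(-D))$. Then $Y_\phi$ has codimension at most $2\eta$ in $H^0(\omega_C(-D-D_0))$. In particular
\[
h^0(K_C-2D)\le\dim Y_\phi+2\eta .
\]
By \eqref{eq:uW} we have $u_f\le h^0(D)+h^0(K_C-D)-1-\eta$. Lemma \ref{lem:kneser} and \eqref{eq:Y} now give
\[
2u_f\le g+d-2+\max\Big\{\frac{4g}{d},\ \frac{2g}{d}+\dim Y_\phi\Big\}
\le\frac{9g}{8}+3d+\frac{4g}{d}.
\]
This completes the proof of Theorem \ref{thm:main}. \qed

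\section{Examples}\label{sec:examples}

As in \cite{CD,Lu}, we obtain flat summands from eigenspaces in the cohomology of cyclic covers.

\begin{ex}
Fix integers $k\ge2$ and $e\ge1$, and put $d=e(2k+1)$. For $t\ne\pm2$, let $C_t$ be the closure in $\mP(1,1,e)$ of the curve
\[
z^d=p_t(y),\qquad p_t(y)=y\,(y^{2k}+ty^k+1),
\]
where $y$ has weight $e$. It is smooth, and $(1:z:\dots:z^e:y)$ embeds it in $\mP^{e+1}$ with degree $d$. The forms
\[
w_{ij}=y^{i-1}z^{j-d}\,dy,\qquad i,j\ge1,\quad ei+j<d,
\]
are a basis of $H^0(\omega_{C_t})$. Hence $g=ek(2k+1)-2k$.

The family is not isotrivial. Otherwise, since $C_t$ has finitely many automorphisms, the branch locus of the cyclic cover $y\colon C_t\to\mP^1$ would be locally constant up to projectivities. But the roots of $p_t$ have a non-constant cross-ratio.

Let $\zeta$ be a primitive root of unity of order $kd$. The automorphism $(y,z)\mapsto(\zeta^dy,\zeta z)$ multiplies $w_{ij}$ by $\zeta^{d(i-1)+j}$. The conjugate eigenvalue occurs in $H^0(\omega_{C_t})$ if and only if there is $i'\ge1$ with $i+i'\equiv1\pmod k$ and $ei'<j$. If it does not occur, the eigenspace of $H^1(C_t,\mC)$ containing $w_{ij}$ is a local system of type $(1,0)$. This happens when $i\le k$ and $j\le e(k+1-i)$, and for all the $w_{ij}$ with $i>k$. These are $ek(k+1)-k$ forms in total.

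Let $f$ be a semistable model of the family over a finite cover of the $t$-line. Local systems of type $(1,0)$ then lie in $\caU$ \cite[Section 2.1]{GST}, so
\[
u_f\ge ek(k+1)-k=\frac g2+\frac{k}{2(2k+1)}\,d .
\]
For fixed $e$ and $k\to\infty$, the ratio $g/d$ tends to infinity and the coefficient of $d$ tends to $1/4$. So the coefficient of $g$ in \eqref{eq:main} cannot be lowered, and the error term cannot be replaced by $o(d)$.
\end{ex}

\begin{ex}
On the same curves, $z$ defines a pencil of degree $\gamma=2k+1$, which is unramified over $\infty$. For general $t$, the $2k$ critical values of $p_t$ are non-zero and distinct. Indeed, they form two orbits under the $k$-th roots of unity, and exactly one orbit collapses to $0$ at $t=-2$. So the pencil is simply branched, and
\[
u_f\ge\frac g2+\frac{ek}{2}>\frac g2+\frac{g}{2\gamma}.
\]
Thus any version of \eqref{eq:pencil} with leading term $g/2$ must contain a term of the order of $g$ divided by the degree of the pencil, as \eqref{eq:semistable} does.
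\end{ex}

\end{document}
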